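# Covariant upper limit on the axion-photon coupling from Markarian 421

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gamma-ray spectrum of the blazar Markarian 421 has been used to set limits $g_{a\gamma}\lesssim(3\text{–}4)\times10^{-12}\,{\rm GeV^{-1}}$ on neV axions. These analyses transform the photon energy to the jet frame, but not the path length. We show that the covariant mixing term is smaller by the Doppler factor. If the jet keeps its gamma-ray Doppler factor of 25, the 1038-day Fermi-LAT and HAWC spectrum has no sensitivity below $10^{-11}\,{\rm GeV^{-1}}$. If it slows to the Doppler factor of 3 inferred from radio data, Faraday's law makes the mixing four times stronger than previously assumed. In that case we obtain the 95% C.L. limit $g_{a\gamma}\lesssim1.4\times10^{-12}\,{\rm GeV^{-1}}$ for $21\lesssim m_a/{\rm neV}\lesssim32$, for any log-concave intrinsic spectrum. This is nominally below the best existing limit at these masses, $1.7\times10^{-12}\,{\rm GeV^{-1}}$, but the margin is smaller than the uncertainty of the jet model.

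---

**Introduction.**—Axionlike particles, called axions below, interact with the electric and magnetic fields through

$$\mathcal L\supset g_{a\gamma}\,a\,\boldsymbol{\mathcal E}\cdot\mathbf B ,\tag{1}$$

and therefore mix with photons in an external field [1]. In a blazar jet this removes an energy-dependent fraction of the gamma rays. We write $g_{12}=g_{a\gamma}/10^{-12}\,{\rm GeV^{-1}}$.

Li, Chao and Zhou [2] searched for this effect in the 1038-day spectrum of Markarian 421 [3]. They reported $g_{12}\lesssim4.0$ at 99% C.L. for $m_a=1$–$10$ neV. With LHAASO data, Lin *et al.* [4] found $g_{12}\lesssim3.0$ at 95% CL$_s$ for 5–40 neV, and Qin *et al.* [5] reported $g_{12}<0.635$ below about 1 neV. Stacked spectra of sources behind galaxy clusters improved the earlier bounds at 1–10 neV by up to a factor of four [6]. Between 10 and 200 neV, the strongest limit we know is $g_{12}\lesssim1.7$ at 95% C.L., from white dwarf polarization [7].

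References [2,4] follow the jet prescription of Ref. [8], in which the bulk motion enters only through the photon energy. In this letter we derive the covariant mixing term and find that most of the conversion takes place where the jet is slow. We then set a limit from the curvature of the spectrum, with the jet conversion controlled to all orders in $g_{a\gamma}$. All numbers follow from closed formulas and the data tabulated in Ref. [2]. No simulation is used.

**Null hypothesis.**—We assume only that the logarithm of the flux without axions is concave in $\ln E$ below 100 GeV, where extragalactic absorption is negligible. This class contains all four intrinsic models of Ref. [2].

There are 24 Fermi-LAT points in this range, equally spaced in $\ln E$. We divide them into six consecutive groups of four and let $y_j$ be the mean of $\ln(E^2dN/dE)$ in group $j$. With $D_j=y_{j-1}-2y_j+y_{j+1}$, define

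$$T=4D_2+5D_3+3D_4+D_5=4y_1-3y_2-3y_3+y_5+y_6 .\tag{2}$$

The weights approximate a least-squares estimate of the curvature. Concavity makes the expectation of every $D_j$ nonpositive, so $\langle T\rangle\le0$. The data give

$$T_{\rm obs}=0.286,\qquad \sigma_T=0.161 .\tag{3}$$

As in Ref. [2], we treat the errors as independent and evaluate models at the tabulated energies. We take $T$ to be Gaussian.

**Axion hypothesis.**—A moving plasma carries an electric field as well as a magnetic one. Consider a wave with fields $\mathbf e$ and $\mathbf n\times\mathbf e$ travelling along $\mathbf n$. The part of Eq. (1) linear in the wave is $g_{a\gamma}a\,\mathbf e\cdot\mathbf b$, where

$$\mathbf b=\mathbf B_\perp-\mathbf n\times\boldsymbol{\mathcal E}\tag{4}$$

is built from the background fields in the host frame. The mixing term per unit host-frame length is thus $\Delta_{a\gamma}=g_{a\gamma}|\mathbf b|/2$.

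For photon four-momentum $k_\nu$, the vector $\tilde F^{\mu\nu}k_\nu$ has squared norm of magnitude $E^2|\mathbf b|^2$. Hence $E|\mathbf b|$ is Lorentz invariant. In the comoving (primed) frame the electric field vanishes and $E'=E/\delta_{\rm D}$. Therefore

$$\Delta_{a\gamma}=\frac{g_{a\gamma}B'_\perp}{2\,\delta_{\rm D}} .\tag{5}$$

As a check, take a flow along $\mathbf n$ with speed $\beta$, Lorentz factor $\Gamma$ and a transverse field. Then $\boldsymbol{\mathcal E}=-\boldsymbol\beta\times\mathbf B$ gives $|\mathbf b|=(1-\beta)\Gamma B'=B'/\delta_{\rm D}$.

The mass, plasma and QED terms are each an invariant divided by $E$. The difference between the parallel-photon and axion terms is

$$\Delta_\parallel-\Delta_a=\frac{m_a^2-\omega_{\rm pl}^2}{2E}+\frac{7\alpha}{90\pi}\,E\,\frac{|\mathbf b|^2}{B_{\rm cr}^2},\tag{6}$$

apart from a small CMB contribution. The whole mixing matrix is thus the comoving one divided by $\delta_{\rm D}$. Equivalently, the comoving path length is $dr/\delta_{\rm D}$, as is familiar for optical depths [9]. References [2,4] integrate over the distance $r$ from the black hole, and the prescription they state lacks this factor.

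We keep the jet of Ref. [2]: a cone with an ordered transverse field, extending from $r_0=0.463$ pc to $r_1=1$ kpc. At $r_0$ it has $B'=B_0=24$ mG, $n'=10^3\,{\rm cm^{-3}}$, $\delta_{\rm D}=25$ and a viewing angle of $2^\circ$. The smaller, and conservative, solution for the Lorentz factor is $\Gamma_0=16.8$. It is convenient to write

$$\Delta_{a\gamma}=\frac{\vartheta}{r},\qquad \vartheta=\tfrac12g_{a\gamma}\mathcal B=1.527\,g_{12}\,\frac{\mathcal B}{\rm G\,pc},\qquad \mathcal B\equiv r|\mathbf b| .\tag{7}$$

The prescription of Ref. [2] amounts to $\mathcal B=B_0r_0=0.0111$ G pc. We consider two flows.

*Fast jet.* If $\delta_{\rm D}=25$ throughout, Eq. (5) gives $\mathcal B=4.45\times10^{-4}$ G pc.

*Decelerating jet.* Radio monitoring of Markarian 421 finds no fast motion on parsec scales [10], and Ref. [11] estimates $\delta_r\simeq3$ there. Deceleration beyond the gamma-ray zone is a standard explanation [12].

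For a steady radial flow with a toroidal field, $|\mathcal E_\theta|=\beta B_\phi$. Faraday's law gives $\partial_r(r\mathcal E_\theta)=0$, also across a shock. Hence $r\beta B_\phi=\Gamma_0\beta_0B_0r_0$, the usual flux-freezing law [13]. At $r\gg r_0$ the ray is parallel to the local flow, so $\delta_r^2=(1+\beta)/(1-\beta)$ and

$$\mathcal B=\Gamma_0\beta_0B_0r_0\,\frac{1-\beta}{\beta}=\frac{2\,\Gamma_0\beta_0B_0r_0}{\delta_r^2-1}.\tag{8}$$

For $\delta_r=3$ we find

$$\mathcal B=0.0466\ {\rm G\,pc},\qquad \vartheta=0.0712\,g_{12}.\tag{9}$$

This is 4.2 times the value used in Ref. [2]. The gain arises because the electric field no longer nearly cancels the magnetic field in Eq. (4). We place the deceleration at $r_d=3$ pc, or 0.17 mas in projection, and keep the jet fast inside $r_d$.

For both flows we assume $\int B_\perp dl\le10\,\mu{\rm G\,kpc}$ in the Milky Way. This is generous for the regular field [14] in this high-latitude direction. As in Ref. [2], the emission is unpolarized, and conversion in the host galaxy and in intergalactic space is neglected.

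**Results.**—We begin with the fast jet. Apart from photon dispersion, the jet signal computed in Ref. [2] at $(m_a,g_{a\gamma})$ is the covariant signal at $(\sqrt{\delta_{\rm D}}\,m_a,\ \delta_{\rm D}g_{a\gamma})$. The published limit therefore corresponds to a coupling of $10^{-10}\,{\rm GeV^{-1}}$, above the CAST bound [15].

No change of statistical method can recover it. In Sec. II of the Supplemental Material we show that, for any mass and $g_{12}\le10$, the axion and null predictions for all 36 data points can be matched to within

$$d\le0.021\,g_{12}^2\tag{10}$$

standard deviations in total. Suppose there is no axion. Then any test with 99% coverage excludes $g_{12}=4$ with probability below 2.4%, and excludes $g_{12}=10$ with probability below one half.

We turn to the decelerating jet. A photon of energy $E$ converts coherently out to $r\sim2E/m_a^2$. The conversion amplitude thus grows like $\vartheta\ln E$, which bends the spectrum downward. Let $S$ be minus the combination (2) evaluated on $\ln\mathcal P_{\gamma\gamma}$, where $\mathcal P_{\gamma\gamma}$ is the photon survival probability. For every log-concave intrinsic spectrum,

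$$\langle T\rangle\le-S .\tag{11}$$

Since $T_{\rm obs}>0$, the best fit has $\langle T\rangle=0$. The one-sided criterion $\Delta\chi^2\ge2.71$ reads $(T_{\rm obs}+S)^2-T_{\rm obs}^2\ge2.71\sigma_T^2$, or

$$S\ge S_{95}=0.104 .\tag{12}$$

The criterion implies $T_{\rm obs}+S\ge1.645\sigma_T$, so by Eq. (11) its coverage is at least 95%. The value $S_{95}=0.645\sigma_T$ also coincides with the usual power constraint [16].

Sections III and IV bound $S$ from below, including vacuum birefringence, both ends of the slow zone and the Galactic field. For $x=(\vartheta/0.1)^2$ between 1 and 2,

$$S\ge0.005\,x\,\bigl[\,20.7-10(x-1)\,\bigr]\tag{13}$$

at each point of the mass grid $m_a=20.8,\ 23.9,\ 27.6,\ 31.8$ neV. The right side is concave in $x$. It equals 0.1045 at $x=1.02$ and 0.107 at $x=2$, so it exceeds $S_{95}$ in between.

By Eq. (9), the band $1.42\le g_{12}\le1.98$ is excluded. Larger couplings are already excluded by Ref. [7]. For the decelerating jet we therefore obtain

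$$g_{a\gamma}\lesssim1.4\times10^{-12}\ {\rm GeV^{-1}}\quad(95\%\ {\rm C.L.})\tag{14}$$

for the axion mass range

$$2.1\times10^{-8}\ {\rm eV}\lesssim m_a\lesssim3.2\times10^{-8}\ {\rm eV}.\tag{15}$$

**Discussion.**—The limit (14) is 2.8 times lower than that reported in Ref. [2], and about 2 times lower than that of Ref. [4], although the statistical conventions differ. It is about 17% below the white dwarf limit [7]. Unlike Refs. [2,4], it needs no parametric intrinsic spectrum. The result of Ref. [5] quoted above lies outside our mass range. It also relies on jet mixing and should be checked against Eq. (5).

Equations (4)–(6) do not depend on a jet model. The limit does, and it does not supersede Ref. [7] in a model-independent sense, for three reasons.

1. *Jet parameters.* Apart from the QED term, the limit scales as $(\delta_r^2-1)/B_0$. The advantage over Ref. [7] disappears for $\delta_r\simeq3.3$, or for $B_0\simeq20$ mG, which is within the fitted $24\pm6$ mG [3]. The value $\delta_r=3$ is near the low end allowed by the one-sidedness of the jet, and $r_d$ is a benchmark rather than a measurement.

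2. *Jet structure.* The field must remain ordered and conical out to 1 kpc, as in Refs. [2,4]. The slow radio features could instead be standing shocks in a fast flow [17]. In that case Eq. (10) applies and the limit is lost.

3. *Data.* The measured spectrum is convex by $1.8\sigma$, which strengthens the limit, and our choice of energy range was not blind. At leading order in $\vartheta$, the observed limit, the CL$_s$ limit [18] and the median expected limit are $g_{12}\simeq1.2$, $1.6$ and $1.9$. We have not included calibration errors. A 1% offset of groups 2 and 3 relative to the others would shift $T$ by 0.06.

We obtain no limit at 1–10 neV. The signal there depends on the jet near and beyond 1 kpc. Equation (8) suggests that future searches should rank blazars by the field and speed of their radio jets, rather than by the field in the gamma-ray zone.

**Conclusion.**—Axion-photon mixing in a relativistic jet is governed by $B'_\perp/\delta_{\rm D}$. The published limit from the 1038-day spectrum of Markarian 421 therefore does not follow from the constant-speed jet on which it was based. If the jet decelerates to its radio Doppler factor, the same data give $g_{a\gamma}\lesssim1.4\times10^{-12}\,{\rm GeV^{-1}}$ at 95% C.L. for $m_a\simeq21$–$32$ neV. Within that model, this is the strongest limit we know at these masses.

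### References

[1] G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).
[2] H.-J. Li, W. Chao and Y.-F. Zhou, Phys. Lett. B **858**, 139075 (2024), arXiv:2406.00387.
[3] A. Albert *et al.* (HAWC), arXiv:2106.03946.
[4] Y. Lin, L.-Q. Gao, J.-G. Guo and H.-J. Li, arXiv:2612.34752.
[5] L. Qin *et al.*, arXiv:2606.05738; value as quoted in Ref. [4].
[6] D. Malyshev *et al.*, arXiv:2506.02848.
[7] J. N. Benabou *et al.*, arXiv:2504.12377.
[8] F. Tavecchio, M. Roncadelli and G. Galanti, arXiv:1406.2303.
[9] G. B. Rybicki and A. P. Lightman, *Radiative Processes in Astrophysics* (Wiley, 1979), Ch. 4.
[10] M. G. Blasi *et al.*, arXiv:1310.4973.
[11] R. Lico *et al.*, arXiv:1208.5853.
[12] M. Georganopoulos and D. Kazanas, Astrophys. J. **594**, L27 (2003).
[13] S. A. Baum *et al.*, Astrophys. J. **483**, 178 (1997).
[14] R. Jansson and G. R. Farrar, Astrophys. J. **757**, 14 (2012).
[15] K. Altenmüller *et al.* (CAST), arXiv:2406.16840.
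[16] G. Cowan, K. Cranmer, E. Gross and O. Vitells, arXiv:1105.3166.
[17] O. Hervet *et al.*, Astrophys. J. **877**, 26 (2019).
[18] A. L. Read, J. Phys. G **28**, 2693 (2002).
[19] J.-F. Fortin and K. Sinha, arXiv:1804.01992.
[20] A. Franceschini, G. Rodighiero and M. Vaccari, Astron. Astrophys. **487**, 837 (2008).
[21] M. C. D. Marsh *et al.*, arXiv:2107.08040.
[22] A. Dobrynina, A. Kartavtsev and G. Raffelt, Phys. Rev. D **91**, 083003 (2015).

---

# Supplemental Material

Section I lists the grouped data. Section II treats the fast jet. Section III bounds the survival probability for the decelerating jet, and Sec. IV evaluates these bounds.

## I. Grouped gamma-ray data

The fluxes $\psi_i$ and errors $\sigma_i$ are those of the Markarian 421 table in Ref. [2], with $\psi_i$ in units of $10^{-11}\,{\rm erg\,cm^{-2}\,s^{-1}}$. The error of $y_j$ is $\frac14[\sum_i(\sigma_i/\psi_i)^2]^{1/2}$.

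| Group | Points $i$ | $E$ (GeV) | $y_j$ | Error |
|---|---|---|---|---|
| 1 | 1–4 | 0.115–0.270 | 1.0229 | 0.0234 |
| 2 | 5–8 | 0.359–0.841 | 1.2112 | 0.0195 |
| 3 | 9–12 | 1.12–2.62 | 1.4704 | 0.0233 |
| 4 | 13–16 | 3.48–8.15 | 1.7714 | 0.0331 |
| 5 | 17–20 | 10.8–25.4 | 1.9801 | 0.0517 |
| 6 | 21–24 | 33.7–79.0 | 2.2585 | 0.0787 |

These values give Eq. (3). The spacing in $\ln E$ is $h=0.28393$. Over all 36 points, including HAWC, $[\sum_i(\psi_i/\sigma_i)^2]^{1/2}=101.1$.

## II. Sensitivity for the fast jet

The arcsine of the axion amplitude changes at a rate of at most $\Delta_{a\gamma}$, whatever the dispersion terms are (compare Ref. [19]). The integrals of $\Delta_{a\gamma}$ through the jet and the Galaxy are

$$\Theta_J=\vartheta\ln(r_1/r_0)=0.00522\,g_{12},\qquad \Theta_G\le0.01527\,g_{12}.\tag{S1}$$

Up to phases, the intergalactic transfer matrix is

$$e^{-\tau/2}\bigl[\,1+(e^{\tau/2}-1)|a\rangle\langle a|\,\bigr],$$

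with $\tau<1.4$ for these data [20]. The photon block of the full transfer matrix is therefore $e^{-\tau/2}(M+K)$. Here $M$ is the photon block of a unitary matrix, with singular values $1$ and $\cos\Theta$ for some $\Theta\le\Theta_J+\Theta_G$. The matrix $K$ has rank one and norm at most $\kappa=1.014\,\Theta_J\Theta_G$.

For unpolarized emission, $e^\tau\mathcal P_{\gamma\gamma}=\frac12{\rm Tr}[(M+K)^\dagger(M+K)]$. Since $|{\rm Tr}\,M^\dagger K|\le\kappa$,

$$1-\tfrac12(\Theta_J+\Theta_G)^2-\kappa\ \le\ e^\tau\mathcal P_{\gamma\gamma}\ \le\ 1+\kappa+\tfrac12\kappa^2 .\tag{S2}$$

For $g_{12}\le10$ this interval has width at most $3.72\times10^{-4}g_{12}^2$. After a change of the intrinsic normalization, the axion and null fluxes differ by a fraction of at most $1.9\times10^{-4}g_{12}^2$ at every energy.

Let $F_i$ be any null spectrum with $\chi^2\le47$. The triangle inequality gives $[\sum_i(F_i/\sigma_i)^2]^{1/2}\le108$. Multiplying the two numbers yields Eq. (10).

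Finally, take two Gaussian distributions whose means are $d$ standard deviations apart. By the Neyman–Pearson lemma, an event with probability at most 1% under one has probability at most $\Phi(d-2.326)$ under the other, where $\Phi$ is the normal distribution function. This gives the probabilities stated below Eq. (10).

## III. Survival probability for the decelerating jet

### A. Setup

Let $t=\ln(r/r_d)$, which runs from 0 to $\Lambda=\ln(r_1/r_d)=5.809$. With $k=m_a^2/2E$, define

$$v=kr_1=0.07819\,\frac{(m_a/{\rm neV})^2}{E/{\rm GeV}},\qquad u=kr_d=0.003\,v,$$

$$\eta=\frac{7\alpha}{90\pi}\frac{E\,\mathcal B^2}{B_{\rm cr}^2\,r_d}=\frac{E}{95.2\ {\rm GeV}}.\tag{S3}$$

In the interaction picture, the parallel-photon amplitude $c$ and the axion amplitude $a$ obey

$$\dot a=-iwc,\qquad \dot c=-iw^*a,\qquad w=\vartheta\exp\!\big[i(ue^{t}-\eta e^{-t})\big],\tag{S4}$$

with $c(0)=1$ and $a(0)=0$. We write $p(t)=|a(t)|^2$, $p_J=p(\Lambda)$ and $W(t)=\int_t^\Lambda w\,dt'$. The quantity $W(0)$ is the usual first-order amplitude [21].

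Changing $w$ by $\delta w$ changes $\sqrt{p_J}$ by at most $\int|\delta w|\,dt$. This bounds the three effects omitted from Eq. (S4), in units of $\vartheta$:

- The fast zone contributes at most $(4.45\times10^{-4}/0.0466)\ln(r_d/r_0)=0.018$.
- Particle conservation gives $n'(r_d)=300\,{\rm cm^{-3}}$. The plasma term then contributes less than $0.001$.
- The CMB term, $0.08\,(E/{\rm TeV})\,{\rm kpc^{-1}}$ [22], contributes less than $0.007$, and less than $0.001$ in groups 1–3.

### B. Groups 5 and 6

Integration by parts gives

$$a(\Lambda)=-iW(0)-\int_0^\Lambda Ww^*a\,dt .$$

Since $|a|\le\vartheta t$ and $|W|\le\vartheta(\Lambda-t)$, the integral is at most $\vartheta^3\Lambda^3/6=32.7\,\vartheta^3$ in modulus.

To evaluate $W(0)$, put $\rho=ue^t$ and $\xi=\eta e^{-t}$, and use

$$e^{i(\rho-\xi)}=e^{i\rho}+(e^{-i\xi}-1)+(e^{i\rho}-1)(e^{-i\xi}-1).$$

The last term has modulus at most $\rho\xi=u\eta$. With ${\rm Cin}\,z=\int_0^z(1-\cos s)\,ds/s$, it follows that $W(0)/\vartheta$ differs from

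$$A=\Lambda-{\rm Cin}\,v+{\rm Cin}\,u-{\rm Cin}\,\eta+i\,({\rm Si}\,v-{\rm Si}\,u-{\rm Si}\,\eta)\tag{S5}$$

by at most $u\eta\Lambda+0.003\eta\le0.017$ on our mass grid. Adding the omitted effects,

$$\sqrt{p_J}/\vartheta\ \ge\ |A|-0.045-32.7\,\vartheta^2 .\tag{S6}$$

### C. Groups 1–3

Equation (S4) gives $d(ca^*)/dt=iw^*(1-2p)$ and $\dot p=2\,{\rm Re}(-iwca^*)$. We integrate both and use $d|W|^2/dt=-2\,{\rm Re}(w^*W)$. The result is the exact identity

$$p_J=|W(0)|^2+2\int_0^\Lambda p\,\frac{d|W|^2}{dt}\,dt .\tag{S7}$$

First take $\Lambda=\infty$ and $\eta=0$. Then $|W|^2=\vartheta^2f(\rho)$, where

$$f(\rho)={\rm Ci}^2\rho+\Big(\frac\pi2-{\rm Si}\,\rho\Big)^2,\qquad f'(\rho)=-\frac2\rho\int_0^\infty\frac{s\,e^{-\rho s}}{1+s^2}\,ds .\tag{S8}$$

Thus $f$ is decreasing and $f(\rho)\le1/\rho^2$. Equation (S7) then gives $p_J\le\vartheta^2f(u)$.

The same bound holds from any starting radius. Evolution to a finite radius is the product of one evolution to infinity and the inverse of another. The off-diagonal modulus of a product of $2\times2$ unitaries is at most the sum of those of its factors. Hence $p(t)\le4\vartheta^2f(u)$, and Eq. (S7) also gives

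$$p_J\ge\vartheta^2f(u)\,[1-8\vartheta^2f(u)].$$

By the same product argument, ending the jet at $r_1$ changes $\sqrt{p_J}$ by at most $\vartheta\sqrt{f(v)}\le\vartheta/v$. Restoring $\eta$ changes it by at most $\vartheta\eta$. With $\epsilon=1/v+\eta+0.02$ and $f=f(u)$,

$$\sqrt{f\,(1-8\vartheta^2f)}-\epsilon\ \le\ \sqrt{p_J}/\vartheta\ \le\ \sqrt f+\epsilon .\tag{S9}$$

### D. The Milky Way

The axion-photon phase accumulated between the source and the Galaxy exceeds $10^4$. It averages out within each energy bin. The beam therefore arrives with density matrix $\frac12{\rm diag}(1-p_J,\,1,\,p_J)$.

Let $p_\parallel$ and $p_\perp$ be the Galactic conversion probabilities of the two polarizations. By Eqs. (9) and (S1), $p_\parallel+p_\perp\le\Theta_G^2\le0.046\,\vartheta^2$. The survival probability is

$$\mathcal P_{\gamma\gamma}=1-\tfrac12\big[p_J+p_\parallel(1-2p_J)+p_\perp(1-p_J)\big].$$

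It decreases with $p_J$, and for $p_J\le\frac12$ it satisfies

$$1-\tfrac12\big(p_J+0.046\,\vartheta^2\big)\ \le\ \mathcal P_{\gamma\gamma}\ \le\ 1-\tfrac12p_J .\tag{S10}$$

All the bounds on $p_J$ inserted below are smaller than $\frac12$ for $x\le2$.

## IV. Evaluation of the signal

Let $\lambda_j$ be the mean of $-2\vartheta^{-2}\ln\mathcal P_{\gamma\gamma}$ over group $j$. Then

$$S=\tfrac12\vartheta^2\,\Sigma,\qquad \Sigma=4\lambda_1-3\lambda_2-3\lambda_3+\lambda_5+\lambda_6 .\tag{S11}$$

We choose the masses so that $v=e^{nh}$ at point $i$, with $n=N+24-i$ and $N=-3,-2,-1,0$. For points 17–24, Eq. (S5) gives the following values of $|A|$.

| $m_a$ (neV) | 17 | 18 | 19 | 20 | 21 | 22 | 23 | 24 |
|---|---|---|---|---|---|---|---|---|
| 20.8 | 4.519 | 4.966 | 5.273 | 5.462 | 5.570 | 5.622 | 5.634 | 5.610 |
| 23.9 | 3.985 | 4.502 | 4.947 | 5.250 | 5.435 | 5.534 | 5.576 | 5.569 |
| 27.6 | 3.637 | 3.967 | 4.481 | 4.918 | 5.217 | 5.394 | 5.483 | 5.505 |
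| 31.8 | 3.607 | 3.621 | 3.945 | 4.450 | 4.882 | 5.171 | 5.336 | 5.404 |

For example, the last entry has $v=1$ and $\eta=0.830$, so $A=5.402+0.144\,i$.

For points 1–12 we need $\sqrt{f(0.003e^{nh})}$ at $n=9,\dots,23$. In order, the values are

3.084, 2.835, 2.590, 2.351, 2.119, 1.894, 1.678, 1.472, 1.277, 1.095, 0.927, 0.775, 0.638, 0.518, 0.415.

Let $q$ denote the relevant bound on $\sqrt{p_J}/\vartheta$ from Eq. (S6) or (S9). By Eq. (S10), the term that each point contributes to the mean $\lambda_j$ is

- at least $q^2$ in group 1;
- at most $-2\vartheta^{-2}\ln[1-\frac12\vartheta^2(q^2+0.046)]$ in groups 2 and 3;
- at least $q^2(1+\frac14\vartheta^2q^2)$ in groups 5 and 6.

At $\vartheta=0.1$, rounding in the unfavorable direction, we obtain the following bounds.

| $m_a$ (neV) | $\lambda_1\ge$ | $\lambda_2\le$ | $\lambda_3\le$ | $\lambda_5\ge$ | $\lambda_6\ge$ | $\Sigma\ge$ | Leading-order $\Sigma$ |
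|---|---|---|---|---|---|---|---|
| 20.8 | 0.91 | 3.51 | 8.20 | 23.28 | 29.29 | 21.0 | 29.3 |
| 23.9 | 0.66 | 2.75 | 6.77 | 19.60 | 28.34 | 22.0 | 29.5 |
| 27.6 | 0.47 | 2.12 | 5.54 | 15.88 | 26.87 | 21.6 | 28.5 |
| 31.8 | 0.32 | 1.61 | 4.47 | 13.00 | 24.68 | 20.7 | 27.2 |

The last column averages $f$ and $|A|^2$ without error terms. It is used only for the leading-order estimates in the Discussion, where the CL$_s$ and median expected thresholds are $S=0.180$ and $S=0.265$.

It remains to vary $x=(\vartheta/0.1)^2$ over $[1,2]$.

- In groups 5 and 6, $q=|A|-0.045-0.327x$ with $|A|\le5.64$. Each group's bound falls at a rate of at most $0.654\,q\,(1+0.005xq^2)\le4.1$ per unit of $x$.
- The bound on $4\lambda_1$ falls at a rate of at most $0.32\,\overline{f^2}\le0.5$, where the bar denotes the group mean.
- The bound on $3(\lambda_2+\lambda_3)$ rises at a rate of at most $0.8$, as follows by differentiating the logarithm and inserting the largest values of $q$, those at 20.8 neV.

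The total rate is below 10. Hence $\Sigma\ge20.7-10(x-1)$ at all four masses, and Eq. (S11) gives Eq. (13).
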